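\documentclass[conference]{IEEEtran}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\begin{document}

\title{A Short Proof of the Speedup Factor of Partitioned-EDF for Sporadic Tasks with Constrained Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partitioned-EDF is a standard polynomial-time algorithm for assigning sporadic tasks to $m$ identical processors. In 2018, Han, Zhao, Guo and Liu proved that its speedup factor for constrained deadlines is at most $23/9-1/m<2.5556-1/m$. Their proof passes through five mathematical programs, which gradually discretize the task set. We give a short, self-contained proof that leaves the tasks as they are. Each job is weighted by a fixed nonincreasing function of its deadline, and the bound follows by completing one square and evaluating one integral. With a second weight function, the same argument gives the smaller factor $121/48-1/m<2.5209-1/m$.
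\end{abstract}

\section{Introduction}

A real-time system consists of tasks that keep releasing jobs, and its designer must know in advance whether every job can meet its deadline. For sporadic tasks with constrained deadlines, this question is co-NP-hard on one processor \cite{ER}. It is also NP-hard to partition the tasks among several processors, even when deadlines equal periods \cite{Mok}.

Efficient algorithms therefore rely on sufficient tests, whose pessimism is commonly measured by resource augmentation \cite{KP}. An algorithm has \emph{speedup factor} at most $s$ if, given processors of speed $s$, it successfully schedules every task set that is feasible on the same number of unit-speed processors.

Partitioned-EDF is due to Baruah and Fisher \cite{BF}, who in 2005 bounded its speedup factor by $3-1/m$ for constrained deadlines on $m$ processors. The analysis rests on a uniprocessor constant $\rho$, defined in (\ref{eq:rho}) below: the speedup factor is at most $1+\rho-1/m$. In 2011, Chen and Chakraborty \cite{CC} showed that $1.5\le\rho\le 1.6322$. In 2018, Han, Zhao, Guo and Liu \cite{HZGL} proved $\rho\le 14/9$, and hence the factor $23/9-1/m$. In 2021, Liu, Chen, Han, Sun and Guo \cite{LCHSG} narrowed the range of $\rho$ to $(1.5026,1.5380)$.\footnote{These figures are quoted from memory of the abstract of \cite{LCHSG}, whose full text was not available to us. None of our proofs depends on them.}

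The proof of $\rho\le14/9$ in \cite{HZGL} takes eight lemmas. It normalizes the tasks as in \cite{CC}, makes their parameters rational, moves their deadlines, splits them into equal pieces, and aligns their periods. Each step needs its own feasibility check. The Cauchy--Schwarz inequality is then applied to the resulting task set.

We show that all these transformations can be omitted. Our contributions are as follows.
\begin{enumerate}
\item We derive $\rho\le14/9$ from two short lemmas (Theorem~\ref{th:uni}). The proof does not need constrained deadlines, so it also gives the extension of the uniprocessor bound conjectured in \cite{HZGL}.
\item We include the passage to $m$ processors, which \cite{HZGL} quotes from earlier work, to obtain a complete proof of the factor $23/9-1/m$ (Theorem~\ref{th:multi}). The only outside result used is the classical demand criterion for EDF.
\item By changing the weight function, we obtain $\rho\le73/48<1.5209$ (Theorem~\ref{th:sharp}). To our knowledge this is the best upper bound so far.
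\end{enumerate}

Several ingredients come from earlier work. The deadlines on either side of the largest relative deadline are already singled out in \cite{CC,HZGL}. The square in Lemma~\ref{lem:task} is a pointwise form of the Cauchy--Schwarz step in \cite[Lemma~7]{HZGL}, which is why the same constant appears. Lemma~\ref{lem:weight} is an instance of weak linear programming duality, proved with the earliest-due-date ordering of Jackson \cite{Jackson}. The multiprocessor argument is that of \cite{BF,CC}. What we add is the choice of explicit weights under which every task can be treated separately.

Section~\ref{sec:pre} fixes the notation. Sections~\ref{sec:uni} and~\ref{sec:multi} prove the theorems of \cite{HZGL} for one processor and for $m$ processors. Section~\ref{sec:sharp}, which is not needed for those theorems, gives the smaller constant. Section~\ref{sec:end} concludes.

\section{System Model and Preliminaries}\label{sec:pre}

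Let $\tau=\{\tau_1,\dots,\tau_n\}$ be a nonempty set of sporadic tasks. Task $\tau_i=(e_i,d_i,p_i)$ has execution time $e_i$, relative deadline $d_i$ and period $p_i$, all positive reals. Its releases are at least $p_i$ apart, and each release needs up to $e_i$ units of sequential, preemptible work within time $d_i$. The deadlines are \emph{constrained} if $d_i\le p_i$ for all $i$.

By the \emph{jobs} of $\tau_i$ we mean those released at times $0,p_i,2p_i,\dots$. They have size $e_i$ and deadlines $d_i+jp_i$ for integers $j\ge0$. The demand bound function $dbf(\tau_i,t)$ \cite{BMR} is the total size of these jobs with deadline at most $t$. Its linear approximation \cite{AS} is denoted by $dbf^*(\tau_i,t)$. Both vanish for $t<d_i$, while for $t\ge d_i$,
\begin{align*}
dbf(\tau_i,t)&=e_i\left(1+\left\lfloor\frac{t-d_i}{p_i}\right\rfloor\right),\\
dbf^*(\tau_i,t)&=e_i\left(1+\frac{t-d_i}{p_i}\right).
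\end{align*}
Both functions extend to task sets by summation.

The \emph{demand criterion} \cite{BMR} states that $\tau$ is feasible on one processor of speed $s$ if and only if $dbf(\tau,t)\le st$ for all $t>0$, and that preemptive earliest-deadline-first (EDF) scheduling then meets every deadline. Accordingly, we define
\begin{equation}\label{eq:rho}
\rho=\sup_\tau\frac{dbf^*(\tau,D)}{D},\qquad D=\max_i d_i,
\end{equation}
where the supremum is over constrained-deadline task sets with
\begin{equation}\label{eq:feas}
dbf(\tau,t)\le t\quad\text{for all }t>0.
\end{equation}

\section{Short Proof for Uniprocessor Case}\label{sec:uni}

This section proves $\rho\le14/9$. Think of $w(t)$ as the price of processor time at instant $t$, and suppose that prices never rise. A job that runs before its deadline pays at least the price at its deadline, and all jobs together pay at most $\int w$. This is Lemma~\ref{lem:weight}. Lemma~\ref{lem:task} gives a price function under which each task pays at least its approximate demand at time $1$. Theorem~\ref{th:uni} follows by summing over the tasks.

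\begin{lemma}\label{lem:weight}
Let $w:[0,\infty)\to[0,\infty)$ be nonincreasing and zero on $[2,\infty)$. If $\tau$ satisfies (\ref{eq:feas}), then
\[
\sum_{i=1}^n e_i\sum_{j\ge0}w(d_i+jp_i)\le\int_0^2w(t)\,dt.
\]
\end{lemma}

\begin{IEEEproof}
Only the finitely many jobs with deadline below $2$ contribute. List their deadlines as $t_1\le t_2\le\cdots$, let $a_r$ be the size of the $r$th job, and put $F_r=a_1+\dots+a_r$ and $F_0=0$. Then $F_r\le dbf(\tau,t_r)\le t_r$. Since $w$ is nonincreasing,
\[
a_r\,w(t_r)\le\int_{F_{r-1}}^{F_r}w(t)\,dt.
\]
Summing over $r$ proves the lemma.
\end{IEEEproof}

Define the weight $g$ by $g(t)=0$ for $t\ge2$ and
\begin{align*}
g(1-u)&=\tfrac{10}{9}+\tfrac49u, && 0\le u\le1,\\
g(1+y)&=\tfrac49(1-\sqrt y)(2-\sqrt y), && 0<y\le1.
\end{align*}
This function is nonnegative and nonincreasing, it is at least $1$ on $[0,1]$, and
\begin{equation}\label{eq:area}
\int_0^2g(t)\,dt=\frac{12}{9}+\frac49\left(2-2+\frac12\right)=\frac{14}{9}.
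\end{equation}

\begin{lemma}\label{lem:task}
For $0<d\le1$ and $p>0$,
\[
\sum_{j\ge0}g(d+jp)\ge1+\frac{1-d}{p}.
\]
\end{lemma}

\begin{IEEEproof}
Let $q=\lfloor(1-d)/p\rfloor$, and write the two deadlines on either side of $1$ as
\[
d+qp=1-u,\qquad d+(q+1)p=1+y.
\]
Then $0\le u<1$, $y>0$, $p=u+y$ and $(1-d)/p=q+u/p$. Each of the $q$ terms with $j<q$ is at least $1$, so it suffices to prove
\begin{equation}\label{eq:two}
g(1-u)+g(1+y)\ge1+\frac{u}{u+y}.
\end{equation}
For $y\ge1$, the left side is constant in $y$ and the right side is nonincreasing. We may thus assume $y\le1$. The left side is then $2+\frac49p-\frac43\sqrt y$, and the right side is $2-y/p$. Their difference is
\[
\frac49p-\frac43\sqrt y+\frac yp=\left(\frac23\sqrt p-\sqrt{\frac yp}\right)^2\ge0,
\]
which proves (\ref{eq:two}).
\end{IEEEproof}

\begin{theo}\label{th:uni}
Let $\tau$ satisfy (\ref{eq:feas}), with constrained or arbitrary deadlines, and let $D=\max_id_i$. Then $dbf^*(\tau,D)\le\frac{14}{9}D$. In particular, $\rho\le14/9$.
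\end{theo}

\begin{IEEEproof}
Dividing all task parameters by $D$ preserves both (\ref{eq:feas}) and the ratio $dbf^*(\tau,D)/D$, so assume $D=1$. By Lemma~\ref{lem:task}, Lemma~\ref{lem:weight} and (\ref{eq:area}),
\[
dbf^*(\tau,1)\le\sum_{i=1}^ne_i\sum_{j\ge0}g(d_i+jp_i)\le\frac{14}{9},
\]
as claimed.
\end{IEEEproof}

\section{Partitioned Scheduling on Multiprocessors}\label{sec:multi}

In this section the deadlines are constrained. Algorithm~\ref{alg} is the deadline-monotonic partitioning algorithm of \cite{BF}, written for processors of speed $s$. Each processor runs its assigned tasks by EDF. The next two lemmas reproduce the analysis of \cite{BF,CC}: the first shows that the output is correct, and the second that the algorithm does not fail when $s$ is large enough.

\begin{algorithm}[h]
\caption{Partitioned-EDF on $m$ processors of speed $s$}\label{alg}
\begin{algorithmic}[1]
\State Index the tasks so that $d_1\le\dots\le d_n$
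\State Start with empty sets $\tau(1),\dots,\tau(m)$
\For{$i=1,\dots,n$}
  \If{$e_i+dbf^*(\tau(k),d_i)\le sd_i$ for some $k$}
    \State Add $\tau_i$ to $\tau(k)$ for the least such $k$
  \Else
    \State \Return failure
  \EndIf
\EndFor
\State \Return $\tau(1),\dots,\tau(m)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sound}
If Algorithm~\ref{alg} returns a partition, EDF meets all deadlines on every processor.
\end{lemma}

\begin{IEEEproof}
Fix $k$ and $t>0$. By the demand criterion, it suffices to show $dbf(\tau(k),t)\le st$. Let $S$ consist of the tasks in $\tau(k)$ with relative deadline at most $t$. We may assume $S\ne\emptyset$; let $\tau_i$ be its member of largest index. For each $\tau_l\in S$, the ratio
\[
\frac{dbf^*(\tau_l,x)}{x}=\frac{e_l}{p_l}\left(1+\frac{p_l-d_l}{x}\right)
\]
is nonincreasing for $x\ge d_l$, because $d_l\le p_l$. Hence
\[
\frac{dbf(\tau(k),t)}{t}\le\frac{dbf^*(S,t)}{t}\le\frac{dbf^*(S,d_i)}{d_i}\le s,
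\]
where the last inequality is the test that admitted $\tau_i$.
\end{IEEEproof}

\begin{lemma}\label{lem:complete}
Suppose $\tau$ is feasible on $m$ unit-speed processors, with or without migration. If $s\ge1+\rho-1/m$, then Algorithm~\ref{alg} returns a partition.
\end{lemma}

\begin{IEEEproof}
Feasibility gives $e_i\le d_i$ for all $i$. It also gives $dbf(\tau,t)\le mt$, since the jobs due by $t$ must run within $[0,t]$.

Suppose the algorithm fails at $\tau_i$, and let $S=\{\tau_1,\dots,\tau_i\}$. After its execution times are divided by $m$, the set $S$ satisfies (\ref{eq:feas}). Thus $dbf^*(S,d_i)\le m\rho d_i$. Adding the $m$ failed tests and using $dbf^*(\tau_i,d_i)=e_i$, we get
\[
msd_i<(m-1)e_i+dbf^*(S,d_i)\le(m-1+m\rho)\,d_i.
\]
So $s<1+\rho-1/m$, a contradiction.
\end{IEEEproof}

\begin{theo}\label{th:multi}
For constrained-deadline sporadic tasks on $m$ identical processors, Algorithm~\ref{alg} has speedup factor at most $23/9-1/m<2.5556-1/m$.
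\end{theo}

\begin{IEEEproof}
Combine Theorem~\ref{th:uni} with Lemmas~\ref{lem:sound} and~\ref{lem:complete}.
\end{IEEEproof}

\section{Improved Bound from a Second Weight}\label{sec:sharp}

Inequality (\ref{eq:two}) uses two jobs of each task. Using a third allows a weight with a smaller integral. Write $x_+=\max\{x,0\}$ and define
\begin{align*}
h(1-u)&=1+u-\tfrac{7}{16}u^2, && 0\le u\le1,\\
h(1+y)&=\tfrac12(1-y)_+^2, && y>0.
\end{align*}
Like $g$, this function is nonnegative, nonincreasing, at least $1$ on $[0,1]$, and zero on $[2,\infty)$. Its integral is $1+\frac12-\frac7{48}+\frac16=\frac{73}{48}$.

\begin{lemma}\label{lem:three}
Lemma~\ref{lem:task} remains true with $h$ in place of $g$.
\end{lemma}

\begin{IEEEproof}
Define $u$ and $y$ as in that lemma, so that $0\le u<1$, $y>0$ and $p=u+y$. As before, it suffices to prove
\begin{equation}\label{eq:three}
h(1-u)+h(1+y)+h(1+y+p)\ge1+\frac up,
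\end{equation}
and we may again assume $y\le1$. Put $v=u-y$ and $z=(1-y-p)_+$. Substituting $1-y=(1-p)+u$ shows that
\[
u-\frac{u^2}{2}+\frac{(1-y)^2}{2}-\frac up=(1-p)^2\left(\frac12-\frac up\right),
\]
and $\frac12-\frac up=-\frac{v}{2p}$. Therefore (\ref{eq:three}) is equivalent to
\begin{equation}\label{eq:last}
\frac{v(1-p)^2}{2p}\le\frac{u^2}{16}+\frac{z^2}{2}.
\end{equation}
This is clear if $v\le0$, so let $v>0$. We have $p-1\le y$ because $u<1$, and $1-p\le y+z$ by the definition of $z$. Since $p=2y+v$, the Cauchy--Schwarz inequality gives
\[
\frac{(1-p)^2}{p}\le\frac{(y+z)^2}{2y+v}\le\frac{y}{2}+\frac{z^2}{v}.
\]
Multiplying by $v/2$ and using $vy\le(v+y)^2/4=u^2/4$ yields (\ref{eq:last}).
\end{IEEEproof}

\begin{theo}\label{th:sharp}
Theorem~\ref{th:uni} holds with $73/48$ in place of $14/9$. Consequently, for constrained deadlines, Algorithm~\ref{alg} has speedup factor at most $121/48-1/m<2.5209-1/m$.
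\end{theo}

\begin{IEEEproof}
Repeat the proof of Theorem~\ref{th:uni} with $h$ and Lemma~\ref{lem:three}, and then apply Lemmas~\ref{lem:sound} and~\ref{lem:complete}.
\end{IEEEproof}

\section{Conclusion and Future Work}\label{sec:end}

We have reproved the bounds $\rho\le14/9$ and $23/9-1/m$ of Han, Zhao, Guo and Liu by weighting jobs according to their deadlines. Feasibility is used once in the uniprocessor argument, in Lemma~\ref{lem:weight}, and what remains is an inequality about a single task. A second weight lowers the two bounds to $73/48$ and $121/48-1/m$.

We have not determined $\rho$, and we do not claim that $h$ is optimal. Any weight that meets the hypotheses of Lemma~\ref{lem:weight} and the inequality of Lemma~\ref{lem:task} bounds $\rho$ by its integral, so finding the best weight is a natural next step. Our uniprocessor bounds hold for arbitrary deadlines, but the multiprocessor results use $d_i\le p_i$ in Lemma~\ref{lem:sound}, and we make no claim about them without that assumption.

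\begin{thebibliography}{10}

\bibitem{ER} F.~Eisenbrand and T.~Rothvo\ss, ``EDF-schedulability of synchronous periodic task systems is coNP-hard,'' in \emph{Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2010.

\bibitem{Mok} A.~K. Mok, ``Fundamental design problems of distributed systems for the hard-real-time environment,'' Ph.D. dissertation, MIT, 1983.

\bibitem{KP} B.~Kalyanasundaram and K.~Pruhs, ``Speed is as powerful as clairvoyance,'' \emph{Journal of the ACM}, vol.~47, no.~4, 2000.

\bibitem{BF} S.~Baruah and N.~Fisher, ``The partitioned multiprocessor scheduling of sporadic task systems,'' in \emph{Proc. IEEE Real-Time Systems Symposium}, 2005.

\bibitem{CC} J.-J. Chen and S.~Chakraborty, ``Resource augmentation bounds for approximate demand bound functions,'' in \emph{Proc. IEEE Real-Time Systems Symposium}, 2011.

\bibitem{HZGL} X.~Han, L.~Zhao, Z.~Guo, and X.~Liu, ``An improved speedup factor for sporadic tasks with constrained deadlines under dynamic priority scheduling,'' arXiv:1807.08579, 2018.

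\bibitem{LCHSG} X.~Liu, Z.~Chen, X.~Han, Z.~Sun, and Z.~Guo, ``Tighter bounds of speedup factor of partitioned EDF for constrained-deadline sporadic tasks,'' in \emph{Proc. IEEE Real-Time Systems Symposium}, 2021.

\bibitem{Jackson} J.~R. Jackson, ``Scheduling a production line to minimize maximum tardiness,'' Management Science Research Project, UCLA, Research Report 43, 1955.

\bibitem{BMR} S.~K. Baruah, A.~K. Mok, and L.~E. Rosier, ``Preemptively scheduling hard-real-time sporadic tasks on one processor,'' in \emph{Proc. IEEE Real-Time Systems Symposium}, 1990.

\bibitem{AS} K.~Albers and F.~Slomka, ``An event stream driven approximation for the analysis of real-time systems,'' in \emph{Proc. Euromicro Conference on Real-Time Systems}, 2004.

\end{thebibliography}

\end{document}
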